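# Every number field occurs on the mirror quintic

Claude

*Autonomous unpublished manuscript*

## Universality of D-brane superpotentials, and algebraic 2-functions over arbitrary number fields

**Abstract.** We show that the Abel–Jacobi invariants (superpotentials) of algebraic cycles on the mirror quintic can be prescribed to any finite order at the large complex structure limit, with coefficients in any number field. In particular, the absolute Galois group of $\mathbb Q$ acts faithfully on the Griffiths group of the mirror quintic. We also show that the 2-functions of Schwarz, Vologodsky and Walcher over any number field are exactly the critical values of certain integral sums of dilogarithms. This solves their problem of finding an algebraic basis of 2-functions.

## 1. Introduction

### 1.1. Setting

The mirror quintic $X_z$ is Batyrev's smooth projective model [B] of
$$f_1+\dots+f_5=1,\qquad f_1\cdots f_5=z .$$
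It is the closure of this hypersurface in a toric fourfold whose rays are generated by all nonzero $v\in\mathbb Z^5$ with entries $\ge-1$ and sum $0$. It is defined over $\mathbb Q(z)$. The periods of
$$\Omega=\frac{d\log f_1\wedge d\log f_2\wedge d\log f_3}{f_5-f_4}$$
are annihilated by the Picard–Fuchs operator
$$\delta^4-5z(5\delta+1)(5\delta+2)(5\delta+3)(5\delta+4),\qquad \delta=z\,d/dz .$$
Looking at the leading term gives:

$(*)$ *A Puiseux series with only positive exponents that solves the Picard–Fuchs equation is zero.*

Let $\varpi=\sum (5n)!\,z^n/(n!)^5$, and let $q=z+770z^2+\cdots\in\mathbb Q[[z]]$ be the canonical coordinate. A family of homologically trivial 1-cycles $Z=\partial\Gamma$ has the *superpotential*, or truncated normal function [MW],
$$W_Z=\frac1{2\pi i\,\varpi}\int_\Gamma\Omega .$$
It is defined up to periods. By $(*)$, at most one determination is a Puiseux series with positive exponents, and we use that one when it exists.

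Let $K$ be a number field of discriminant $D$, and put $\mathcal O=\mathcal O_K[1/D]$. For $p\nmid D$, let $\sigma$ be the Frobenius of $\mathcal O\otimes\mathbb Z_p$, extended by $\sigma z=z^p$. Following [SVW], a series $W\in zK[[z]]$ is a *2-function* if $p^{-2}\sigma W-W$ is $p$-integral for every $p\nmid D$. It is *algebraic* if $\exp(-\delta W)$ is an algebraic function.

### 1.2. What was known

Walcher [W] computed superpotentials of lines and conics on the mirror quintic and discovered irrational coefficients. Haney [H] gave an A-model account for the van Geemen lines, where the field is $\mathbb Q(\sqrt{-3})$.

Schwarz, Vologodsky and Walcher [SVW] proved, under semistability hypotheses, that superpotentials are 2-functions away from finitely many primes. They left two problems open.

1. *Which fields and which series come from geometry?* In their words, "the number field $K$ is dictated by the geometry, so we cannot produce a solution for arbitrary choice of $K$" [SVW, §1.2]. To my knowledge, only individual examples were available. The theorems of Clemens [C] and Voisin [V] show that Griffiths groups of general Calabi–Yau threefolds have infinite rank, but they do not prescribe Abel–Jacobi invariants.

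2. *Do the 2-functions over $K$ have a basis of algebraic ones?* This was proved for abelian $K$ in [SVW, §2.3]. Müller [M] proved that a 2-function with $\delta^2W$ rational has abelian coefficients. The authors of [SVW] also asked whether the primes can be eliminated from the definition.

### 1.3. Results

**Theorem A.** *Let $K\subset\mathbb C$ be a number field, let $r_0,M\ge1$ be integers, and let $P\in q^{1/r_0}K[q^{1/r_0}]$. There is a homologically trivial $\mathbb Z$-linear combination $Z$ of rational curves on the mirror quintic, algebraic over $\mathbb Q(z)$ and defined as a cycle over $K((z^{1/r_0}))$, such that*
$$W_Z\in q^{1/r_0}K[[q^{1/r_0}]],\qquad W_Z\equiv P \pmod{q^M}.$$

Thus every number field is the coefficient field of a superpotential on this one family, and no finite set of coefficients is subject to any constraint. This is consistent with [SVW], where the excluded primes depend on $Z$.

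Let $\mathbb F$ be the algebraic closure of $\mathbb Q(z)$ in the Puiseux series over $\overline{\mathbb Q}$. The group $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on it coefficientwise. It therefore acts on $\mathrm{Griff}(X_{\mathbb F})$, the group of homologically trivial 1-cycles modulo algebraic equivalence.

**Corollary.** *For every finite Galois extension $K/\mathbb Q$, the space $\mathrm{Griff}(X_{\mathbb F})\otimes\mathbb Q$ contains an infinite direct sum of copies of the regular representation of $\mathrm{Gal}(K/\mathbb Q)$. In particular, $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts faithfully.*

For the second problem, note that $\mathcal O$ is étale over $\mathbb Z$. It therefore has a presentation $\mathbb Z[y_1,\dots,y_n]/(P_1,\dots,P_n)$ with Jacobian invertible in $\mathcal O$ [St]. Write $P_j=\sum_m p_{jm}y^m$, and let $x\in\mathcal O^n$ be the class of $y$. Given integers $N_{dm}$, of which finitely many are nonzero for each $d\ge1$, put
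$$\mathcal U(b,y,z)=\sum_{j,m}p_{jm}\,\mathrm{Li}_2(b_jy^m)+\sum_{d,m}N_{dm}\,\mathrm{Li}_2(z^dy^m).$$

**Theorem B.**

1. *$\mathcal U$ has a unique critical point $(b(z),y(z))\in K[[z]]^{2n}$ in the variables $(b,y)$ with $(b(0),y(0))=(0,x)$. Its critical value is a 2-function.*
2. *If only finitely many $N_{dm}$ are nonzero, this 2-function is algebraic.*
3. *Every 2-function over $K$ is such a critical value, for suitable integers $N_{dm}$.*
4. *There are algebraic 2-functions $V_1,\dots,V_{[K:\mathbb Q]}$ such that every 2-function over $K$ is uniquely $\sum_{i,l}c_{il}V_i(z^l)$ with $c_{il}\in\mathbb Z[1/D]$.*

Every unramified prime is covered, including $p=2$. Parts 1 and 3 characterize 2-functions by ordinary integers, with no reference to Frobenius.

### 1.4. Method

For Theorem A we encode very degenerate rational curves by combinatorial paths (§2). We impose all but one of the equations saying that the curve lies on $X_z$, which leaves one parameter $y$ (§3). To leading order, the remaining equation is $F'(y)=0$ for a Laurent polynomial $F$ that we can prescribe. The superpotentials begin with differences of critical values of $F$ (§4). Finite differences in the length of the path then reach all higher orders (§5).

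The idea that number fields arise from critical values of integral potentials is from [W, SVW]. The paths are inspired by tropical curve counting (Mikhalkin, Nishinou–Siebert, Mak–Ruddat), and the off-shell potential by Aganagic–Vafa. Related Frobenius congruences for dilogarithm potentials appear in [KS, §6], [SVW0] and [GSWZ]. No result of these works is used in the proofs.

## 2. Paths

Fix an integer $r\ge8$. A *monomial* is an expression $\pm h^ay^b$ with $a,b\in\mathbb Z$, and $a$ is its *order*. The entries of a 5-tuple $Q$ are written $Q(i)$. For $u,\nu\in\mathbb Z^5$ put $\varepsilon^u=(\varepsilon^{u(1)},\dots,\varepsilon^{u(5)})$ and $Q^\nu=\prod Q(i)^{\nu(i)}$. Tuples are multiplied entrywise.

### 2.1. States and steps

A *state* is a 5-tuple $Q$ in a multiplicative abelian group, together with an ordered pair $(k,j)$ of distinct indices such that $Q(k)=Q(j)$. Up to relabelling the indices, we write it as $(B_0;B_1,B_2,B_3)$, where $B_0$ is the repeated entry.

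A *step* chooses $i\notin\{j,k\}$ and $m\notin\{i,j\}$. It has *ratio* $\varepsilon=Q(i)/Q(m)$ and *direction* $u=e_j-e_i$. It leads to the state $Q\varepsilon^u$ with pair $(i,m)$.

Suppose $i$ carries $B_1$. There are two kinds of step.

* If $m=k$, the step only relabels the state, and its ratio is $B_1/B_0$. We call it the *loop* $L_1$. The loops $L_2,L_3$ are defined likewise.
* If $m$ carries $B_2$, the new state is $(B_2;B_0,B_0B_1/B_2,B_3)$, and the ratio is $B_1/B_2$.

Each step can be undone, up to relabelling, by a step with the same ratio. We use the two-step move
$$T:\ (1;A,B,C)\to(B;1,A/B,C)\to(1;A/B,B,BC),$$
whose ratios are $A/B$ and $C$. A *block of length* $\ell\ge1$ is the sequence $(L_1L_2L_3)^\ell$ at a state with $B_0=1$.

### 2.2. The paths we use

Put $Y=hy$ and $Y^*=-h^r/Y^2$. Start from
$$Q_1=(-Y,Y,1,Y^*,1),\qquad (k_1,j_1)=(3,5),\qquad u_0=e_1+e_2-e_3-e_4 .$$
The product of the entries is $h^r$, and steps preserve it. Define monomials of order one by
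$$x_0=-Y,\qquad x_1=Y,\qquad x_{n+1}=h^r/(x_{n-1}x_n^{r-2}).$$
Then $x_n=\pm hy^{\kappa_n}$, where $\kappa_0=\kappa_1=1$ and $\kappa_{n+1}=-\kappa_{n-1}-(r-2)\kappa_n$. The numbers $|\kappa_n|$, $n\ge1$, are strictly increasing.

Choose $n_0\ge1$ and make the following steps.

1. Make the loop with $i=4$.
2. Apply $T$ with $(B,C)=(Y,-Y)$, and then with $(B,C)=(-Y^2,Y)$. This gives the state $(1;-Y^2,-Y^3,h^r/Y^5)$, with orders $2,3,r-5$. Make a block there, the *auxiliary block*, and undo the two moves $T$.
3. For $n=1,\dots,n_0$, apply $T$ exactly $r-3$ times with $B=x_n$, starting from $C=x_{n-1}$. After $i$ applications the orders of $(A,B,C)$ are $(r-2-i,1,i+1)$, and at the end $A=x_{n+1}$. After the first application insert a block, the *$n$-th main block*. Its only entry of order one is $x_n$.

All ratios have positive order. Call the states $Q_1,\dots,Q_{N_0}$, with pairs $(k_a,j_a)$ and $Q_{a+1}=Q_a\varepsilon_a^{u_a}$.

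Now append the mirror image. Let $\iota$ be the transposition of $k_{N_0}$ and $j_{N_0}$, put $N=2N_0-1$, and define
$$Q_{N+1-a}=\iota Q_a,\quad (k_{N+1-a},j_{N+1-a})=(\iota j_a,\iota k_a),\quad u_{N-a}=-\iota u_a,\quad \varepsilon_{N-a}=\varepsilon_a .$$
This is again a sequence of steps, with a final direction $u_N=-\iota u_0$. We call it a *symmetric path*.

A *path* is obtained from a symmetric path by lengthening some of its blocks and mirror blocks independently. Each lengthening relabels everything after it. At the end we relabel the whole path, including $u_0$, so that
$$Q_N=(-Y,Y,1,Y^*,1),\qquad u_N=e_3+e_4-e_1-e_2 . \tag{1}$$

Put $n_a=e_{j_a}-e_{k_a}$ and $v_a=u_{a-1}-u_a$. For $1\le a\le N$,
$$n_a\cdot u_{a-1}=n_a\cdot u_a=1,\qquad v_a(j_a)=v_a(k_a)=-1,\qquad v_a(i)\ge0\text{ otherwise}. \tag{2}$$
Indeed, for $1<a<N$ we have $u_{a-1}=e_p-e_{k_a}$ and $u_a=e_{j_a}-e_i$ with $p,i\notin\{j_a,k_a\}$. The case $a=1$ is a direct check, and $a=N$ is its mirror image.

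### 2.3. A linear invariant

Let $\nu_0=e_1-e_2$ in the initial labelling. Define $\nu_a=\nu_{a-1}+\lambda_an_a$, where the integer $\lambda_a$ is determined by $\nu_a\cdot u_a=0$. Put
$$c_a=\nu_{a-1}\cdot u_{a+1}+\nu_{a+1}\cdot u_{a-1},\qquad \mu_{\rm lin}=\sum_{a=1}^{N-1}c_a\varepsilon_a .$$

**Lemma 1.** *In the labelling (1), $\nu_N=e_1-e_2$. For a symmetric path, $\mu_{\rm lin}=0$. Lengthening a block at $(1;B_1,B_2,B_3)$ by one adds*
$$\pm2\,y\partial_y(B_1+B_2+B_3)$$
*to $\mu_{\rm lin}$. The sign is independent of the block lengths and is opposite for the mirror block.*

*Proof.* On a symmetric path, $\iota\nu_{N_0-1}$ differs from $\nu_{N_0-1}$ by a multiple of $n_{N_0}$ and is orthogonal to $u_{N_0}$. So it equals $\nu_{N_0}$, and by induction $\nu_{N-a}=\iota\nu_a$. This gives the formula for $\nu_N$ and shows $c_{N-a}=-c_a$. Hence $\mu_{\rm lin}=0$.

On states with pair $(k_a,j_a)$, the vectors $\nu_{a-1}$ and $\nu_a$ define the same character $\prod_{i=0}^3B_i^{\beta_i}$. They are recovered from it by orthogonality to $u_{a-1}$ and $u_a$ respectively. Each step carries this character to the next one, so loops do not change $\beta$. Lengthening a block therefore only relabels the later $\nu_a$. It adds three terms to $\mu_{\rm lin}$, one for each cyclic rotation of $L_3L_1L_2$.

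Let step $a$ be $L_1$, preceded by $L_3$ and followed by $L_2$. Let $l,p$ carry $B_2,B_3$, and put $k=k_a$. Then $u_{a-1}=e_p-e_k$ and $u_{a+1}=e_k-e_l$. Hence $\nu_{a-1}(k)=\beta_3$ and $\nu_{a+1}(k)=\beta_2$, and so $c_a=2(\beta_3-\beta_2)$. The three new terms add up to
$$2\big[(\beta_3-\beta_2)B_1+(\beta_1-\beta_3)B_2+(\beta_2-\beta_1)B_3\big]. \tag{3}$$
The mirror block has the opposite cyclic order and gives the negative of (3).

Let $\mathbf b,\mathbf k\in\mathbb Z^3$ be the exponents of $h$ and $y$ in $(B_1,B_2,B_3)$, and let $\beta=(\beta_1,\beta_2,\beta_3)$. Initially these vectors are $(1,1,r-2)$, $(1,1,-2)$ and $(1,-1,0)$. Thus
$$\mathbf b\times\mathbf k=\pm r\beta .$$
This relation persists, because $T$ and permutations act on $\mathbf b,\mathbf k$ by matrices in $GL_3(\mathbb Z)$ and on $\beta$ by their inverse transposes.

The entries of $\mathbf b$ sum to $r$ and those of $\mathbf k$ sum to $0$. So $(1,1,1)\times(\mathbf b\times\mathbf k)=-r\mathbf k$, and $(1,1,1)\times\beta=\mp\mathbf k$. This turns (3) into the stated expression. ∎

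## 3. The curves attached to a path

Introduce unknowns $\xi_0,\dots,\xi_{N-1}$ and put
$$\Xi_a=\sum_{b<a}\xi_bu_b,\qquad s_N=1/Y,\qquad s_{a+1}/s_a=\varepsilon_ae^{\xi_a}.$$
For $a\le b$ write $s_{ab}=s_{ba}=s_b/s_a$. Define five rational functions of $t$ by
$$f(t)=Q_ae^{\Xi_a}\,(t/s_a)^{u_{a-1}}\prod_{b<a}(1+t/s_b)^{v_b}\prod_{b\ge a}(1+s_b/t)^{v_b}. \tag{4}$$
Since $1+s_a/t=(s_a/t)(1+t/s_a)$, the right side does not depend on $a\in\{1,\dots,N\}$. Also $f_1\cdots f_5=h^r$.

By (2), exactly two components have a pole at $t=-s_a$, and both poles are simple. They cancel in $S=f_1+\dots+f_5$ when $f^{n_a}=-1$ at that point. By (2) and (4), this holds if
$$n_a\cdot\Xi_a=\theta_a,\qquad \theta_a:=-\sum_{b\ne a}(n_a\cdot v_b)\log(1-s_{ab})\qquad(1\le a\le N). \tag{5}$$

The left sides form a unitriangular linear system in $\xi$. Treat the $\varepsilon_a$ as independent variables. The implicit function theorem then gives a unique solution $\xi$ in convergent power series over $\mathbb Q$ without constant term. After substituting the monomials, we get series in $h\,\mathbb Q[y^{\pm1}][[h]]$. They converge for small $h$ when $y$ lies in a compact subset of $\mathbb C^*$. From now on $\xi$ denotes this solution.

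The poles at $t=\infty$ also cancel, because $(Q_1e^{\Xi_1})^{\nu_0}=-1$. Near $t=0$, equations (1) and (4) give
$$f=\Big(-\frac1t,\ \frac1t,\ Yt,\ YY^*t,\ 1\Big)\cdot E,\qquad E=e^{\Xi_N}\prod_b(1+Yt\,s_{bN})^{v_b}. \tag{6}$$
Each entry $E_i$ lies in $1+h\,\mathbb Q[y^{\pm1},t][[h]]$. Put
$$\mu=\nu_N\cdot\Xi_N=\log(E_1/E_2)\big|_{t=0}.$$
The only possible pole of $S$ is at $t=0$. Therefore
$$S=S_0+R/t,\qquad S_0=1+O(h),\qquad R=(1-e^\mu)E_2|_{t=0}=O(h). \tag{7}$$
When $\mu=0$, the sum $S$ is constant, and $f/S$ is a rational curve on $X_z$ with $z=h^r/S_0^5$.

**Lemma 2.** *As a series in the $\varepsilon_a$, we have $\mu=\mu_{\rm lin}+(\text{terms of degree}\ge2)$.*

*Proof.* We have $\nu_0\cdot\Xi_1=0$ and $\nu_a\cdot\Xi_{a+1}=\nu_a\cdot\Xi_a$. Hence $\mu=\sum\lambda_a\theta_a$. By (5), the coefficient of $\varepsilon_a$ is
$$(\nu_a-\nu_{a-1})\cdot(u_a-u_{a+1})+(\nu_{a+1}-\nu_a)\cdot(u_{a-1}-u_a).$$
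This equals $c_a$, because $\nu_b\cdot u_b=0$ and $\nu_b\cdot u_{b-1}=\lambda_b=-\nu_{b-1}\cdot u_b$. ∎

Let $\mathcal F$ be the $\mathbb Z$-span of the $2y^{\kappa_n}$, $n\ge1$. Given any $F\in\mathcal F$, Lemmas 1 and 2 let us choose $n_0$ and the lengths of the main blocks and their mirrors so that
$$\mu=h\,yF'(y)+O(h^2). \tag{8}$$
Fix these lengths and that of the mirror auxiliary block. Equation (8) then holds for every length $\ell$ of the auxiliary block. Let $\Delta$ denote the forward difference in $\ell$.

**Lemma 3.** *We have $\Delta^kE=O(h^{2k})$ for $\ell\ge k$. Moreover $\Delta\mu=h^2yg'(y)+O(h^3)$, where $g=\pm2y^2$ is independent of $\ell$.*

*Proof.* Cut the auxiliary block into $k$ nonempty sub-blocks. Then $\Delta^kE$ is the alternating sum of $E$ over the $2^k$ ways of lengthening each sub-block by $0$ or $1$. Regard $E$ as a series in independent variables $\varepsilon_a$ and $Yt$.

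We claim that if the variables $\varepsilon_a$ of one sub-block are set to zero, then $E$ does not depend on the length of that sub-block. Indeed, every $s_{ab}$ that spans a step of the sub-block vanishes. The equations (5) before the sub-block are therefore independent of its length, and at its interior states they read $n_a\cdot\Xi_a=0$.

So the tuples $e^{\Xi_a}$ at the interior states are themselves states, and consecutive ones are related by loops. Loops only relabel. Hence $\Xi$ at the last interior state is independent of the length, up to the relabelling that is applied to the rest of the path. The later equations, and the expression (6), are then the same. This proves the claim.

It follows that only monomials containing a variable from every sub-block survive in $\Delta^kE$. Each such variable has order at least two, which proves the first assertion.

For $k=1$, the only surviving monomials of order two are single variables equal to $-Y^2$. Lemmas 1 and 2 now give the second assertion. ∎

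## 4. The superpotential

Write $z=w^r$. Let $\alpha\in\mathbb C^*$ be a nondegenerate critical point of $F$. By (7) and (8), the equations
$$\mu/h=0,\qquad h=wS_0^{5/r}$$
have a unique convergent solution $h_\alpha(w)=w+\cdots$, $y_\alpha(w)=\alpha+\cdots$ in $\mathbb Q(\alpha)[[w]]$.

The orders of $f$ at its zeros and poles are the vectors $v_a$, $-u_0$ and $u_N$. All are ray generators of Batyrev's fan. So $f/S_0$ extends to a morphism $\mathbb P^1\to X_{w^r}$. Let $Z_\alpha$ be the pushforward of $[\mathbb P^1]$.

This cycle is defined over $\mathbb Q(\alpha)((w))$. It is algebraic over $\mathbb Q(w)$, because $(h,y,e^{\xi_0},\dots,e^{\xi_{N-1}})$ is a nondegenerate solution of algebraic equations over $\mathbb Q(w)$. These are the exponentials of (5), together with $R=0$ and $h^r=w^rS_0^5$.

We suppress one universal orientation sign below, which does not affect the theorems.

**Proposition 4.** *There is a series $\mathcal W(w,y)\in w\,\mathbb Q[y^{\pm1}][[w]]$ with $y\partial_y\mathcal W=\mu(w,y)+O(w^2)$ and the following property. For any two nondegenerate critical points $\alpha,\alpha'$ of $F$, the cycle $Z_\alpha-Z_{\alpha'}$ bounds a chain $\Gamma$ with*
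$$\frac1{2\pi i}\int_\Gamma\Omega=\mathcal W(w,y_\alpha(w))-\mathcal W(w,y_{\alpha'}(w)). \tag{9}$$

*Proof.* Let $\mathbb A$ be a relatively compact open annulus about $0$ in $\mathbb C^*$ containing $\alpha$ and $\alpha'$. Take $w\neq0$ small. We construct $\Gamma$ in two pieces.

*The outer piece.* By (7), $S=1+O(h)$ uniformly for $y\in\mathbb A$ and $1/2<|t|\le\infty$. So the equation $h=wS(h,y,t)^{5/r}$ has a unique small holomorphic solution $h=H(w,y,t)=w+O(w^2)$ there. Substituting it in $f/S$ gives a holomorphic map
$$G:\mathbb A\times\{1/2<|t|\le\infty\}\longrightarrow X_{w^r}.$$
It extends over the zeros and poles of $f$ because their orders are ray generators. For $y=y_\alpha(w)$, uniqueness gives $H=h_\alpha(w)$. So $G(y_\alpha(w),\cdot)$ parametrizes part of $Z_\alpha$.

Let $\gamma$ be a path in $\mathbb A$ from $y_{\alpha'}(w)$ to $y_\alpha(w)$, and put $\Gamma_1=G_*(\gamma\times\{|t|\ge1\})$. The source of $G$ is a complex surface, so $\int_{\Gamma_1}\Omega=0$.

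*The inner piece.* Let $V=\{|\rho|<2,\ |\eta|<1/10,\ A\in\mathbb A'\}$, where $\mathbb A'$ is a slightly larger annulus. Map $V$ to $X_{w^r}$ by
$$\big(\eta-1/\rho,\ \ 1/\rho,\ \ wA\rho,\ \ A'\rho,\ \ 1-\eta-(wA+A')\rho\big),$$
where $A'=O(w^{r-1})$ is the small solution of
$$(\eta\rho-1)\,AA'\,\big(1-\eta-(wA+A')\rho\big)=w^{r-1}.$$
This map is holomorphic also at $\rho=0$, where its order is $u_N$. The pullback of $\Omega$ is $\Phi\,d\eta\wedge d\rho\wedge dA/A$, with
$$\Phi^{-1}=(1-\eta\rho)\big(1-\eta-(wA+2A')\rho\big).$$
It has the holomorphic primitive
$$\psi=\Big(\int_0^\eta\Phi\,d\eta\Big)\,d\rho\wedge\frac{dA}A .$$

Near $|t|=1$, the map $G$ lifts to $V$ by
$$\rho=\frac{tS}{E_2},\qquad \eta=\frac{E_2-E_1}{tS},\qquad A=\frac{yHE_2E_3}{wS^2}. \tag{10}$$
Here $\rho=t+O(w)$, $\eta=O(w)$ and $A=y+O(w)$. On $Z_\alpha$ and $Z_{\alpha'}$ we have $R=0$, so (10) also lifts their discs $|t|\le1$.

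These two discs and the cylinder $\gamma\times\{|t|=1\}$ form a 2-cycle in $V$. Since $H_2(V,\mathbb Z)=0$, it bounds a chain $\Gamma_2$. Then $\Gamma=\Gamma_1+\Gamma_2$ has boundary $Z_\alpha-Z_{\alpha'}$.

*The integral.* The form $\psi$ vanishes on holomorphic discs. By Stokes' theorem, $\int_\Gamma\Omega$ is the integral of $\psi$ over the cylinder. Under (10),
$$\psi=\big(\eta+O(w^2)\big)\,dt\wedge dy/y,$$
with coefficient in $w\,\mathbb Q[y^{\pm1},t^{\pm1}][[w]]$. Denote its residue in $t$ by $-\tilde\mu(w,y)$. By (7) and (10), $\tilde\mu=\mu(w,y)+O(w^2)$, and
$$\frac1{2\pi i}\int_\Gamma\Omega=\int_\gamma\tilde\mu\,\frac{dy}y .$$

Finally, repeat the construction with $\gamma$ a circle about $0$. It gives a closed 3-cycle, varying continuously with $w$. Its period is $(2\pi i)^2$ times the coefficient of $y^0$ in $\tilde\mu$. That coefficient is $O(w)$, so it vanishes by $(*)$. Hence $\tilde\mu=y\partial_y\mathcal W$ for a unique $\mathcal W\in w\,\mathbb Q[y^{\pm1}][[w]]$ with no $y^0$ term, and (9) follows. ∎

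## 5. Proof of Theorem A

### 5.1. Higher orders

Suppose $1$ and $\alpha\in K$ are nondegenerate critical points of $F\in\mathcal F$. Let $I_\ell\in wK[[w]]$ be the series (9) for $\alpha'=1$ and auxiliary length $\ell$. Let $C_\alpha(\tau)$ and $C_1(\tau)$ be the critical values of $F+\tau g$ near $\alpha$ and $1$, as power series in $\tau$.

**Lemma 5.** *For $d\ge1$ and all sufficiently large $\ell$,*
$$\Delta^dI_\ell=d!\,[\tau^d](C_\alpha-C_1)\;w^{d+1}+O(w^{d+2}).$$

*Proof.* We need $E$ only modulo $h^{d+2}$. For large $\ell$, Lemma 3 shows that its coefficient of $h^n$ is a polynomial in $\ell$ of degree at most $\lfloor n/2\rfloor$. This degree is at most $n-1$ for $n\ge1$, and at most $n-2$ for $n\ge3$. So $E-1$ is $h$ times a power series in $h$ and $\ell h$. By (8) and Lemma 3,
$$\mu=h\,y\big(F'+\ell h\,g'\big)+h^2\cdot(\text{a power series in }h,\ell h).$$

The series $H$, $y_\alpha$ and $\mathcal W$ are obtained from $E$ by substitution, formal implicit functions, differentiation, residues and integration in $y$. We can carry out these operations on power series in $w$ and $\tau=\ell w$. The substitution $h=w(1+O(w))$ changes $\ell h$ into $\tau(1+O(w))$. Thus the estimates $O(w)$ and $O(w^2)$ of §4 hold as divisibility statements in this two-variable ring.

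Modulo $w$, therefore, $\mathcal W/w$ is $F+\tau g$, and $y_\alpha$ is its critical point near $\alpha$. Hence
$$I_\ell=w\,(C_\alpha-C_1)(\ell w)+w^2\cdot(\text{a power series in }w,\ell w)\pmod{w^{d+2}}.$$
Applying $\Delta^d$ gives the result. ∎

### 5.2. Interpolation

Call $\alpha$ *good* if $\alpha\neq0$, $K=\mathbb Q(\alpha)$, no conjugate of $\alpha$ is a root of unity, and no ratio of two distinct conjugates is a root of unity.

If $\vartheta$ generates $K$, then $\vartheta+n$ is good for all large integers $n$. Indeed, its conjugates are large. The ratios of distinct conjugates tend to $1$ without being $1$, and the Galois closure of $K$ contains only finitely many roots of unity.

**Lemma 6.** *If $\alpha$ is good, the map $\mathcal F\otimes\mathbb Q\to\mathbb Q^{d+1}\times K^{d+1}$ that takes $d$-jets at $1$ and at $\alpha$ is surjective.*

*Proof.* Otherwise a nonzero $\mathbb Q$-linear functional on jets kills every $y^{\kappa_n}$. Its value on $y^\kappa$ is $\sum_i\pi_i(\kappa)\alpha_i^\kappa$. Here $\alpha_i$ runs over $1$ and the conjugates of $\alpha$, and the polynomials $\pi_i$ are not all zero. The Skolem–Mahler–Lech theorem [L] says that such a sum has only finitely many integer zeros when no ratio $\alpha_i/\alpha_j$, $i\ne j$, is a root of unity. But the $\kappa_n$ are distinct. ∎

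### 5.3. Conclusion

Let $\mathcal I\subset wK[[w]]$ be the group generated by all the series $I_\ell$, for all $F$ and $\alpha$. Let $\Lambda_d\subset K$ be the group of coefficients of $w^{d+1}$ in elements of $\mathcal I\cap w^{d+1}K[[w]]$. We show that $\Lambda_d=K$ for all $d\ge1$.

*The case $d=1$.* For good $\alpha$, Lemma 6 provides $F\in\mathcal F$ with nondegenerate critical points at $1$ and $\alpha$. Since $C_\alpha'(0)=g(\alpha)$, Lemma 5 gives $2(\alpha^2-1)\in\Lambda_1$.

Comparing $\alpha=\vartheta+n$ with $\alpha=\vartheta+n+1$ gives $4\vartheta+4n+2\in\Lambda_1$ for large $n$. Hence $4(\vartheta-\vartheta')\in\Lambda_1$ for any two generators $\vartheta,\vartheta'$ of $K$. Every element of $K$ is a difference of two generators, so $\Lambda_1=K$.

*The case $d\ge2$.* Fix a good $\alpha$ and a nondegenerate critical $d$-jet at $1$. We have $C_\alpha'(\tau)=g(y(\tau))$, where $y(\tau)$ is the inverse function of $\tau=-F'(y)/g'(y)$.

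Since $g'(\alpha)\ne0$, a suitable $d$-jet of $F$ at $\alpha$ makes $C'_\alpha$ agree modulo $\tau^d$ with any prescribed series over $K$ having constant term $g(\alpha)$ and nonzero linear term. By Lemma 6, as $F$ varies in $\mathcal F\otimes\mathbb Q$, the number $d!\,[\tau^d](C_\alpha-C_1)$ takes all values in $K$ with at most one exception.

Choose an integer $m\geq1$ with $mF\in\mathcal F$. Replacing $F$ by $mF$ multiplies this number by $m^{1-d}$, and multiplying the resulting element of $\mathcal I$ by $m^{d-1}$ restores it. Thus $\Lambda_d=K$.

By successive approximation, $\mathcal I$ contains an approximation of any element of $w^2K[[w]]$ to any order. Take $r=8r_0$. We obtain an integral combination $Z'$ of cycles $Z_\alpha-Z_1$ with $W_{Z'}\in wK[[w]]$ and $W_{Z'}\equiv P/8\pmod{q^M}$.

Let $Z$ be the sum of the conjugates of $Z'$ under $w\mapsto\zeta w$, $\zeta^8=1$. It is defined over $K((w^8))$. Its superpotential is eight times the part of $W_{Z'}$ lying in $K[[w^8]]=K[[q^{1/r_0}]]$. This proves Theorem A. ∎

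**Proof of the Corollary.** Let $\vartheta$ generate a normal basis of $K$. For each $n\ge1$, construct as above a cycle $Z_n$ over $K((z))$ with $W_{Z_n}=\vartheta q^n+O(q^{n+1})$. Since $\mu$ and $\mathcal W$ have rational coefficients, (9) shows that conjugating $Z_n$ conjugates the coefficients of $W_{Z_n}$. The superpotentials of all conjugates of all the $Z_n$ are therefore linearly independent over $\mathbb Q$.

An algebraically trivial cycle bounds a chain supported on a complex surface. So its chain integral is a period, and a determination with positive exponents vanishes by $(*)$. The conjugates of the $Z_n$ are thus linearly independent in $\mathrm{Griff}(X_{\mathbb F})\otimes\mathbb Q$. ∎

## 6. Proof of Theorem B

This section is independent of §§2–5. Write $\omega=(b,y)$ and $\mathcal U=\sum n_u\mathrm{Li}_2(u)$, a sum over monomials $u$ with $n_u\in\mathbb Z$. Let $d_i(u)$ be the degree of $u$ in $\omega_i$.

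**The critical point.** We have
$$\exp(-\omega_i\partial_i\mathcal U)=\prod_u(1-u)^{n_ud_i(u)}=1+\omega_iG_i,\qquad G_i\in\mathbb Z[y][[b,z]]. \tag{11}$$
The critical point equations are $G_i=0$. To first order,
$$G_{b_j}\equiv-P_j(y)\bmod(b,z),\qquad G_{y_i}\equiv-\sum_jb_j\,\partial_iP_j(y)\bmod (z)+(b)^2 .$$
At $(b,y,z)=(0,x,0)$ these vanish, and their Jacobian in $(b,y)$ is invertible over $\mathcal O$. Hensel's lemma gives a unique solution, with entries in $\mathcal O[[z]]$. Let $W$ be the critical value.

**Part 2.** If the sum is finite, the $G_i$ are rational functions, so the critical point is algebraic. By criticality,
$$\exp(-\delta W)=\prod(1-z^dy(z)^m)^{dN_{dm}},$$
which is algebraic.

**Part 1.** Working modulo powers of $z$, we may assume that the sum is finite. Fix a prime $\mathfrak p$ above $p\nmid D$.

Add to $\mathcal U$ the terms $\mathrm{Li}_2(z_i\omega_i)$, with new variables $z_i$ and $\sigma z_i=z_i^p$. We set $z_i=0$ at the end. The critical point now has entries in $A=\mathcal O_{\mathfrak p}[[z,z_1,\dots,z_{2n}]]$. Its linear part in the $z_i$ is an invertible matrix, so no $\omega_i$ is divisible by $p$. From now on all monomials are evaluated at this point.

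Let $\hat A$ be the completed localization of $A$ at $(p)$. All $\omega_i$, $u$ and $1-u$ are units of $\hat A$. For a unit $a$, define $e(a)\in\hat A$ by
$$a^p=\sigma(a)\,(1+p\,e(a)).$$
Modulo $p$, the map $e$ is a homomorphism from units to the additive group. It vanishes on $z$ and on the $z_i$.

Since $p^{-2}\mathrm{Li}_2(u^p)-\mathrm{Li}_2(u)\in A$, it suffices to prove
$$\Theta:=\sum n_u\big(\mathrm{Li}_2(u^p)-\mathrm{Li}_2(\sigma u)\big)\in p^2A .$$
Differentiating in $\epsilon$ verifies the Taylor expansion
$$\mathrm{Li}_2(U(1+\epsilon))-\mathrm{Li}_2(U)=-\log(1-U)\log(1+\epsilon)+\mathcal R(U,\epsilon),$$
$$\mathcal R(U,\epsilon)=\sum_{1\le k<m}\frac{(-1)^{m-k-1}}{km}\Big(\frac U{1-U}\Big)^k\epsilon^m .$$
We claim that $\Theta\in A[1/p]$ and that
$$\Theta=\sum n_u\,\mathcal R(\sigma u,\,p\,e(u))\quad\text{in }\hat A[1/p]. \tag{12}$$

To see this, put $\omega_i(s)=\sigma\omega_i+s(\omega_i^p-\sigma\omega_i)$. Let $u(s)$ be the monomial $u$ evaluated at $\omega(s)$ and at $z^p,z_i^p$. Then $u(s)=\sigma u\,(1+\epsilon_u(s))$, where
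$$1+\epsilon_u(s)=\prod_i(1+sp\,e(\omega_i))^{d_i(u)}.$$
Expand $\Theta(s)=\sum n_u(\mathrm{Li}_2(u(s))-\mathrm{Li}_2(\sigma u))$ as $\sum\Theta_ms^m$. By (11),
$$\Theta'(s)=-\sum_i(\omega_i^p-\sigma\omega_i)\,\frac{\log(1+\omega_i(s)G_i(s))}{\omega_i(s)}.$$
Here $G_i(s)\in sA[[s]]$, since $G_i(0)$ is the image under $\sigma$ of a critical point equation. So each $\Theta_m$ lies in $A[1/p]$.

In the Taylor expansion the logarithmic terms cancel, because $\sum_un_ud_i(u)\log(1-\sigma u)=0$ for every $i$. Thus $\Theta(s)=\sum n_u\mathcal R(\sigma u,\epsilon_u(s))$.

As $\epsilon_u(s)\in ps\hat A[s]$, the $\Theta_m$ tend to zero $p$-adically. This holds also in $A[1/p]$, since $p^k\hat A\cap A[1/p]=p^kA$. Each coefficient of $\Theta(s)$ in the variables $z,z_i$ is a polynomial in $s$. We may therefore put $s=1$, which proves the claim.

The $(k,m)$ term in (12) has valuation at least $m-v_p(m)-v_p(k)$. This is at least $2$, except when $p=2$ and $(k,m)$ is $(1,2)$ or $(2,4)$. The proof is complete for odd $p$.

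Let $p=2$ and put $v=u/(1-u)$. From the definition of $e$,
$$e(1-u)=\frac{\sigma u-u+\sigma u\cdot e(u)}{1-\sigma u}\equiv v+v^2e(u)\pmod 2 .$$
The two exceptional terms therefore give
$$\mathcal R(\sigma u,2e(u))\equiv2\big(v^2e(u)^2+v^4e(u)^4\big)\equiv2\big(e(u)\,e(1-u)\big)^2\pmod4 .$$
Squaring is additive modulo $2$, and by (11)
$$\sum_un_u\,e(u)\,e(1-u)\equiv\sum_ie(\omega_i)\;e\Big(\prod_u(1-u)^{n_ud_i(u)}\Big)=0\pmod2 .$$
Hence $\Theta\in4A$. This proves Part 1.

**Parts 3 and 4.** If all $N_{dm}$ vanish, then $W=0$. Increasing $N_{dm}$ by one moves the critical point by $O(z^d)$, so it changes $W$ by $x^mz^d+O(z^{d+1})$.

The 2-functions form a $\mathbb Z[1/D]$-module, stable under $z\mapsto z^l$, and the leading coefficient of any 2-function lies in $\mathcal O$. The $x^m$ span $\mathcal O$ over $\mathbb Z$. We can therefore choose the $N_{dm}$ by induction on $d$ to match any given 2-function. This proves Part 3.

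Using only terms with $d=1$, Parts 1 and 2 give algebraic 2-functions $V_i=a_iz+\cdots$, where the $a_i$ form a $\mathbb Z[1/D]$-basis of $\mathcal O$. Successively removing leading terms with the $V_i(z^l)$ proves Part 4. ∎

**Example.** Parts 1 and 2 use only that $x$ is a zero of the $P_j$ with Jacobian invertible in $\mathcal O$. Let $x^3=x+1$, so that $D=-23$ and the Galois group is $S_3$. Take
$$\mathcal U=\mathrm{Li}_2(by^3)-\mathrm{Li}_2(by)-\mathrm{Li}_2(b)+\mathrm{Li}_2(zy).$$
Eliminating $b$ gives
$$(1-zy)(y^2-1)^2(y^3-1)^3=y,\qquad y(0)=x .$$
Then $-\int_0^z\log(1-zy)\,dz/z=xz+\cdots$ is an algebraic 2-function over this non-abelian field.
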